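\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{constr}[thm]{Construction}

\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\bA}{\mathbf A}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}

\title[Zero-cycles on genus one fibrations]{Hasse principle for zero-cycles on genus one fibrations of arbitrary dimension over global function fields}
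\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a global function field of characteristic $p\geq5$, we prove the Hasse principle for zero-cycles of degree one on three classes of varieties fibered in genus one curves over $\PP^n$. The dimension and the degree are arbitrary, so these classes contain Calabi--Yau varieties and varieties of positive Kodaira dimension. No finiteness of Tate--Shafarevich groups is assumed. The result comes from a general criterion for Colliot-Th\'el\`ene's conjecture on zero-cycles, which also applies to elliptic K3 and Enriques surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K=\FF_q(B)$ be the function field of a smooth projective geometrically connected curve in characteristic $p$, and let $X$ be a smooth projective geometrically integral $K$-variety. One would like to read off the existence of a rational point on $X$ from the varieties $X_v=X\times_KK_v$. Tian \cite{Tia17} showed by geometric methods that this is possible for quadrics, cubics and intersections of two quadrics, apart from small dimensions and characteristics. For rational points a good answer is expected only for special varieties. For zero-cycles, Colliot-Th\'el\`ene has proposed one for all $X$. Let $\ell\neq p$ be a prime.

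\begin{conj}[{\cite[Conjecture 2.2]{CT99}}]\label{conj}
Let $(z_v)$ be a family of zero-cycles on the $X_v$ which is orthogonal to $\Br(X)\{\ell\}$. For every power $m$ of $\ell$ there is a zero-cycle on $X$ with the same class as $z_v$ in $H^{2\dim X}(X_v,\mu_m^{\otimes\dim X})$ for all $v$.
\end{conj}

Our results concern varieties which are in general not uniruled. Throughout the paper $p\geq5$.

\begin{thm}\label{thm:three}
Let $n\geq2$ and $d,d'\geq1$. Let $X$ be a smooth $K$-variety of one of the following types:
\begin{enumerate}
\item a double cover of $\PP^n\times\PP^1$ branched along a divisor of bidegree $(2d,4)$;
\item a hypersurface of bidegree $(d,3)$ in $\PP^n\times\PP^2$;
\item a complete intersection of bidegrees $(d,2)$ and $(d',2)$ in $\PP^n\times\PP^3$.
\end{enumerate}
Assume that the generic fiber of $X\to\PP^n$ is smooth, and that the geometric fibers in codimension one are integral with at most a node. Then Conjecture \ref{conj} holds for $X$ and all $\ell\neq p$. If every $X_v$ has a zero-cycle of degree one, so does $X$.
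\end{thm}

The assumption on the fibers holds on a dense open subset of the space of equations. Theorem \ref{thm:three} is a special case of the next result. A \emph{genus one fibration} is a morphism whose generic fiber is a smooth geometrically connected curve of genus one. We denote the Jacobian of this curve by $E$.

\begin{thm}\label{thm:Pn}
Let $\pi:X\to\PP^n_K$, $n\geq2$, be a genus one fibration. Assume that:
\begin{enumerate}
\item $X$ satisfies the Tate conjecture for divisors over $K$;
\item $j(E)\notin\FF_q$, the group $E(K(\PP^n))$ is finite, and $E(\bar K(\PP^n))[\ell]=0$;
\item the image of the smooth locus of $\pi$ contains all points of codimension one.
\end{enumerate}
Then Conjecture \ref{conj} holds for $X$ and $\ell$.
\end{thm}

Over a base of dimension one, arbitrary singular fibers are allowed.

\begin{thm}\label{thm:curve}
Let $X\to P$ be a genus one fibration over a smooth projective $K$-curve. Assume that:
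\begin{enumerate}
\item $X$ satisfies the Tate conjecture for divisors over $K$;
\item $j(E)\notin\FF_q$, and $E_{\bar K(P)}$ is not defined over $\bar K$;
\item $E(K(P))$ is finite, and has odd order if $\ell=2$;
\item the Jacobian of $P$ has finite $\ell$-primary Tate--Shafarevich group (for instance, $P$ has genus zero).
\end{enumerate}
Then Conjecture \ref{conj} holds for $X$ and $\ell$.
\end{thm}

\begin{cor}\label{cor:K3}
Let $X$ be a K3 or Enriques surface over $K$ with a genus one fibration. Assume that $j(E)\notin\FF_q$ and that the Mordell--Weil group is finite of odd order. Then the Brauer--Manin obstruction is the only obstruction to the existence of a zero-cycle of degree one on $X$.
\end{cor}

These are results on zero-cycles away from $p$. They do not settle the Hasse principle for rational points on Fano complete intersections, which motivates \cite{Tia17}, and they do not cover fibrations of positive Mordell--Weil rank.

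Saito \cite{Sai89} and Colliot-Th\'el\`ene \cite{CT99} related Conjecture \ref{conj} to the integral Tate conjecture for one-cycles. This has led to results for conic bundles \cite{PS16}, for equations $f+tg=0$ \cite{CTSD12}, for some constant surfaces \cite{CTS}, and for geometrically rational surfaces \cite{Tia22}. Tian and Xu \cite{TX26} treat rationally connected varieties. Schoen \cite{Sch98} proved a form of the integral Tate conjecture over $\bar\FF_q$, assuming the Tate conjecture for all surfaces; see also \cite{CTSz,SS26}. Over number fields, pencils of genus one curves are studied in \cite{CSS98,Wit07} under Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups. Unconditional results for some Kummer surfaces over $\QQ$ have recently appeared in \cite{CS26}.

Our argument follows Schoen in combining monodromy with the Chebotarev theorem. We replace the Tate conjecture by the following known case of it, due to Qiu after earlier work of Ulmer \cite{Ulm05}, who also used monodromy to control orders of vanishing.

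\begin{thm}[\cite{Qiu}]\label{thm:BSD}
An elliptic curve over a global function field whose $L$-function has a simple zero at $s=1$ has Mordell--Weil rank one.
\end{thm}

We therefore look for a curve in a model of the base over which $E$ has analytic rank exactly one, and over which the resulting point has prescribed local behavior. Section \ref{sec:dual} puts the problem in a dual form. Section \ref{sec:curves} constructs a family of curves whose intersection with the bad locus is fixed, in the spirit of Salberger \cite{Sal88}. This is why the singular fibers do not matter. In Section \ref{sec:mon} we determine the integral orbits of the monodromy group, by an argument inspired by the theory of vanishing lattices \cite{Jan83,Ebe84}. The main theorems are proved in Sections \ref{sec:proof} and \ref{sec:Pn}. The latter uses Hilbert's irreducibility theorem to control Brauer groups, an idea of Harari \cite{Har94}. Appendix \ref{app} contains a local monodromy computation.

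We write $\mu=\mu_{\ell^\infty}$, $T=T_\ell E$ and $V=T\otimes\QQ_\ell$. A bar over an $\FF_q$-scheme denotes its base change to $\bar\FF_q$, and $\Phi$ is the Frobenius.

\section{Reciprocity data}\label{sec:dual}

Let $X$ be a smooth geometrically integral $K$-variety, not necessarily proper. A \emph{local point} over a place $v$ is a point $x\in X(F)$, where $F/K_v$ is a finite extension. For $\beta\in\Br(X_v)$, the value $\beta(x)\in\Br(F)=\QQ/\ZZ$ is locally constant on $X(F)$.

\begin{defn}
A \emph{reciprocity datum} on $X$ is a family of classes $\beta_v\in\Br(X_v)\{\ell\}$, almost all zero, such that
\[
\sum_v\sum_{w\mid v}\beta_v(x_{K'_w})=0
\]
for every finite extension $K'/K$ and every $x\in X(K')$. It is \emph{global} if there is $\beta\in\Br(X)\{\ell\}$ with $\beta(x)=\beta_v(x)$ for all $v$ and all local points $x$ over $v$.
\end{defn}

\begin{lem}\label{lem:dual}
\begin{enumerate}
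\item If $X$ is projective and every reciprocity datum on $X$ is global, then Conjecture \ref{conj} holds for $X$ and $\ell$.
\item A reciprocity datum which is global on a dense open subset is global.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a finite set $S$ of places. The finite group $H^{2\dim X}(X_v,\mu_m^{\otimes\dim X})$ is dual to $H^2(X_v,\mu_m)$, and on cycle classes this pairing is evaluation of Brauer classes. So a character of the product over $S$ which kills all zero-cycles of $X$ gives a reciprocity datum. This datum is global, hence kills $(z_v)$. Thus some zero-cycle has the required classes for $v\in S$. The classes of all zero-cycles of $X$ come from the cohomology of a fixed smooth model of finite type over $\FF_q$, which is finite. Hence one of them works for all $S$.

(2) This is the argument of \cite[Th\'eor\`eme 2.1.1]{Har94}. Suppose that the class $\beta$ on the open subset has a non-zero residue along a divisor of $X$. On a smooth model, the Chebotarev theorem gives closed points of this divisor, over infinitely many places, at which the residue is non-zero. Take a formal arc through such a point, transversal to the divisor and not contained in a fiber over $B$. It is a local point with $\beta(x)\neq0$. This contradicts the vanishing of almost all $\beta_v$. So $\beta\in\Br(X)$, and we conclude by continuity.
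\end{proof}

The next three sections deal with the following situation.

\begin{hypo}\label{hyp}
$P^\circ$ is a dense affine open subset of a smooth projective geometrically connected $K$-curve $P$, and $\pi:X^\circ\to P^\circ$ is a torsor under an elliptic scheme $E$. Moreover:
\begin{enumerate}
\item the Jacobian of $P$ has finite $\ell$-primary Tate--Shafarevich group;
\item $j(E)\notin\FF_q$;
\item $H^0(P^\circ_{\bar K},V)=0$, and $H^1(P^\circ_{\bar K},V)$ has no non-zero Galois invariants;
\item if $\ell=2$, then $E(K(P))[2]=0$.
\end{enumerate}
\end{hypo}

\begin{thm}\label{thm:open}
Under Hypothesis \ref{hyp}, every reciprocity datum on $X^\circ$ is global.
\end{thm}

\section{Curves with prescribed boundary}\label{sec:curves}

\subsection{Models}
Assume Hypothesis \ref{hyp}. Fix a reciprocity datum which is zero outside a finite set $S$. We may shrink $P^\circ$ by Lemma \ref{lem:dual}. This preserves (3), since the new classes in $H^1$ have weight one.

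We may also assume that the order of the torsor is a power $\ell^b$ of $\ell$. Indeed, for $a$ prime to $\ell$, the map $X^\circ\to\Pic^a_{X^\circ/P^\circ}$ is finite \'etale of degree $a^2$ and is fiberwise an isomorphism on $\ell$-primary cohomology. So the $\beta_v$ are pulled back from the target, where they again form a reciprocity datum.

Choose a smooth projective model $Y\to B$ of $P$ and a simple normal crossing divisor $D\subset Y$ such that:
\begin{itemize}
\item $D$ contains the fibers over $S$, and its components span $\Pic(Y)\otimes\QQ$;
\item $Y^\circ=Y\setminus D$ is affine, with generic fiber $P^\circ$;
\item $X^\circ$ extends to a torsor $\cX\to Y^\circ$, killed by $\ell^b$, under an elliptic scheme $E$.
\end{itemize}
These properties survive blowing up points of $D$. By Hypothesis \ref{hyp}(1) and \cite[\S4]{Gro68}, the group $\Br(Y)\{\ell\}$ is finite. Hence $H^2(Y,\ZZ_\ell(1))=\Pic(Y)\otimes\ZZ_\ell$.

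\begin{lem}\label{lem:coh}
\begin{enumerate}
\item $\Phi$ has no eigenvalue $1$ on $H^1(\bar Y^\circ,V)$.
\item The image of $\Br(Y^\circ)\{\ell\}$ has finite index in $\Br(\cX)\{\ell\}$.
\item $H^3(Y^\circ,\mu)=0$. Hence each class in $H^1(Y^\circ,E[\ell^\infty])$ lifts to $H^2(\cX,\mu)$ in the Leray spectral sequence.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H^1(Y^\circ,V)$ injects into $H^1(P^\circ,V)$, which is zero by Hypothesis \ref{hyp}(3). This gives (1), and also the finiteness of $H^1(Y^\circ,E[\ell^\infty])$. Now (2) follows from the Leray spectral sequence, because divisor classes surject onto $H^0(Y^\circ,R^2\pi_*\mu)=\QQ_\ell/\ZZ_\ell$.

The group in (3) is dual to $H^2_c(Y^\circ,\ZZ_\ell(1))$. As $D$ is geometrically connected, both $H^1(Y,\ZZ_\ell(1))$ and $H^1(D,\ZZ_\ell(1))$ equal $\FF_q^*\otimes\ZZ_\ell$. So this $H^2_c$ is the kernel of $\Pic(Y)\otimes\ZZ_\ell\to\Pic(D)\otimes\ZZ_\ell$. The kernel is torsion because the components of $D$ span. It has no $\ell$-torsion because $H^1_c(\bar Y^\circ,\mu_\ell)=0$.
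\end{proof}

\subsection{Framed points}
Choose $\phi:\cX\to E$ with $\phi(x+e)=\phi(x)+\ell^be$, and put $\cX[\ell^\infty]=\phi^{-1}(E[\ell^\infty])$. This is a torsor under $E[\ell^\infty]$. The curve $E$ becomes semistable over the field of its $3$-torsion, whose degree divides $48$. Since $p\geq5$, it follows that $E[\ell^\infty]$ and $\cX[\ell^\infty]$ are tamely ramified along $D$, on every blow-up of $Y$.

\begin{defn}
Let $z$ be a smooth closed point of $D$, with formal coordinates $x,y$ such that $D=\{y=0\}$. Put $\cN_z=\Spec k(z)[[x,y]][1/y]$. A \emph{framed point} is such a point together with a section $\sigma_z$ of $\cX[\ell^\infty]$ over $\cN_z$.
\end{defn}

By Abhyankar's lemma, a section over one punctured formal arc transversal to $D$ at $z$ extends uniquely to $\cN_z$, and even to the complement of $D$ in an \'etale neighborhood of $z$.

The residue identifies $\Br(\cN_z)\{\ell\}$ with $\QQ_\ell/\ZZ_\ell$. Restriction to a smooth arc having contact of order $a$ with $D$ is multiplication by $a$. For $\beta\in\Br(\cX)\{\ell\}$ put $\langle z,\beta\rangle=\sigma_z^*\beta$. If $z$ lies over $v\in S$, then $\cN_z$ is a $K_v$-scheme, and we put $\chi(z)=\sigma_z^*\beta_v$. Otherwise put $\chi(z)=0$. We extend both definitions linearly.

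Blow up $z$, and take a $k(z)$-point of the exceptional curve which is not on the strict transform of $D$. It inherits a framing, with the same values of $\chi$ and $\langle\ ,\beta\rangle$. So any finite collection of framed points can be moved to distinct points of one model.

\begin{lem}\label{lem:pic}
A $\ZZ_\ell$-linear combination of framed points is orthogonal to $\Br(Y^\circ)\{\ell\}$ if and only if its class in $(\Pic D/\Pic Y)\otimes\ZZ_\ell$ is zero.
\end{lem}

\begin{proof}
Use the exact sequence $H^2(Y,\ZZ_\ell(1))\to H^2(D,\ZZ_\ell(1))\to H^3_c(Y^\circ,\ZZ_\ell(1))$. The last group is dual to $H^2(Y^\circ,\mu)$, and the image of the class of $z$ is the functional given by the residue at $z$.
\end{proof}

\begin{prop}\label{prop:key}
If an integral linear combination $\xi$ of framed points is orthogonal to $\Br(\cX)\{\ell\}$, then $\chi(\xi)=0$.
\end{prop}

\begin{lem}
Proposition \ref{prop:key} implies Theorem \ref{thm:open}.
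\end{lem}

\begin{proof}
Fix a finite set of framed points. By Lemma \ref{lem:pic}, the annihilator of $\Br(Y^\circ)\{\ell\}$ among their $\ZZ_\ell$-combinations is spanned by integral combinations. The annihilator of $\Br(\cX)\{\ell\}$ has finite index in it, so it has the same property. Thus the proposition holds with $\ZZ_\ell$-coefficients. This means that $\chi$ factors through a submodule of the Pontryagin dual of $\Br(\cX)\{\ell\}$, a finitely generated $\ZZ_\ell$-module. Extending it to the whole module, we get $\beta\in\Br(\cX)\{\ell\}$ with $\chi=\langle\ ,\beta\rangle$.

Let $x\in X^\circ(F)$ be a local point over $v$. We must show that $\beta(x)=\beta_v(x)$. Since $[F:F^p]=p$, the extension $F/K_v$ has finitely many intermediate fields. By continuity we may therefore assume $F=K_v(\pi(x))$. If $\pi(x)$ specializes into $Y^\circ$, then $v\notin S$ and both sides are zero. Otherwise, after blowing up, $\pi(x)$ is a smooth arc transversal to $D$.

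The group $E(F)$ has an open pro-$p$ subgroup, so
\begin{equation}\label{eq:split}
E(F)=E(F)[\ell^\infty]\times E(F)',\qquad E(F)'\text{ uniquely $\ell$-divisible.}
\end{equation}
Translating $x$ by $E(F)'$ does not change the value of an $\ell$-primary Brauer class. So we may assume that $x$ lies in $\cX[\ell^\infty]$. Then $x$ defines a framed point $z$, and $\beta(x)=\langle z,\beta\rangle=\chi(z)=\beta_v(x)$.
\end{proof}

\subsection{The linear system}
From now on $\xi$ is as in Proposition \ref{prop:key}. We are free to multiply it by an integer prime to $\ell$.

\begin{lem}\label{lem:neg}
After blowing up, there is a finite set $Z$ of distinct framed points, containing the support of $\xi$, with the following properties.
\begin{enumerate}
\item The components of $D$ disjoint from $Z$ have a negative definite intersection matrix.
\item There is a component $\Theta\cong\PP^1_k$ of $D$, where $k/\FF_q$ is finite, which meets the rest of $D$ in one $k$-point and meets $Z$ in two $k$-points $z_0,z_1$. These do not occur in $\xi$, and have the same values of $\chi$ and $\langle\ ,\beta\rangle$. The curve $E$ has split multiplicative reduction on every arc through them.
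\end{enumerate}
\end{lem}

\begin{proof}
Take a tame Galois cover of $Y^\circ$ which splits $E[3]$ and $\phi^{-1}(0)$. Let $N$ be the least common multiple of its ramification indices. Let $y$ be a local equation of a component $D_i$. After adjoining $y^{1/N}$, the cover is generically \'etale along $D_i$, so it splits over infinitely many closed points of $D_i$. At each of them, the original cover splits over the arc $y=x^N$. Blowing up $N$ times along this arc gives a framed point on the last exceptional curve.

Do this at $r$ points of every $D_i$, away from $\xi$. Consider a non-zero divisor supported on the new boundary in which none of these last curves occurs. Write it as the pullback of $\sum a_iD_i$ plus an exceptional divisor. Over each chosen point of $D_i$, the exceptional part is a combination of the $N$ total transforms whose coefficients add up to $-Na_i$. So the self-intersection of our divisor is at most
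\[
\Big(\sum a_iD_i\Big)^2-rN\sum a_i^2 .
\]
For large $r$ this is negative unless all $a_i$ vanish, and in that case the divisor is exceptional. This gives (1).

Since $j(E)$ is not constant, it has a pole along some $D_i$. Construct one more framed point over this component as above. The reduction there is split multiplicative, because $E[3]$ is trivial. Blow up this point, and choose $z_0,z_1$ on the exceptional curve $\Theta$. The estimate above is unaffected.
\end{proof}

\begin{constr}\label{constr}
Let $D^0$ be the union of the components disjoint from $Z$. By Lemma \ref{lem:neg}(1) there are an ample divisor $A$ and an effective divisor $G$ supported on $D^0$ such that $M=A+G$ has degree zero on each component of $D^0$. It has positive degree on the other components of $D$. There are only finitely many line bundles of multidegree zero on $D$. So, after scaling $A$ and $G$, we have $M|_D\sim\eta$, where $\eta$ is a combination of all points of $Z$ with positive coefficients. By Lemmas \ref{lem:pic} and \ref{lem:coh}(2), a further scaling makes $\eta$ orthogonal to $\Br(\cX)\{\ell\}$ and gives $\chi(\eta)=0$.

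Choose a large multiple $i$ of $p$. By Fujita's vanishing theorem, we may assume that the sum of $iA-D$ and any nef divisor has no $H^1$, and separates jets of high order simultaneously at $Z$ and at any two further points. The order needed depends only on $p$. Put $D_1=D+iG$. Its multiplicities are prime to $p$, and it is reduced near $Z$.

The kernel of $\Pic D_1\to\Pic D$ is a finite $p$-group. By Lemma \ref{lem:pic}, after multiplying $\xi$ by an integer prime to $\ell$, the bundle $\OO_{D_1}(\xi)$ extends to a line bundle $\cL_0$ on $Y$. Take $j$ large and divisible by a high power of $p$, and put
\[
\cL=\cL_0(jM),\qquad \alpha=\xi+j\eta=\sum_{z\in Z}a_zz .
\]
Then $a_z\geq2$ and $\cL|_{D_1}\cong\OO_{D_1}(\alpha)$. The bundle $\cL_0((j-i)M)$ is nef: it has degree zero on the components of $D^0$, and is the sum of an ample class and an effective divisor supported on $D^0$. Hence $\cL(-D_1)$ is the sum of $iA-D$ and a nef class.

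We can therefore lift the canonical section of $\OO_{D_1}(\alpha)$ to a section $s_0$ of $\cL$ whose zero locus is smooth at $Z$. Define
\[
\bA=s_0+W,\qquad W=H^0(Y,I_Z\otimes\cL(-D_1)).
\]
Each member of the affine space $\bA$ meets $D$ exactly in $Z$. At $z$ it is smooth, with contact of order $a_z$. Let $C_u\subset Y^\circ$ be the affine curve defined by $u\in\bA$, and let $U\subset\bA$ be the locus where $C_u$ is smooth.
\end{constr}

The cycle $\alpha$ is orthogonal to $\Br(\cX)\{\ell\}$, and $\chi(\alpha)=\chi(\xi)$.

We may replace $\FF_q$ by an extension of large prime degree $r$. This multiplies $\chi(\alpha)$ by $r$, and preserves orthogonality by corestriction. It preserves Hypothesis \ref{hyp}(4). It also preserves Lemma \ref{lem:coh}(1) and (3), since $1+\Phi+\dots+\Phi^{r-1}$ is invertible on the geometric cohomology groups involved. In particular we may assume $U(\FF_q)\neq\emptyset$.

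\begin{lem}\label{lem:sign}
We can arrange that $E$ has root number $-1$ over $C_u$ for some $u\in U(\FF_q)$.
\end{lem}

\begin{proof}
Put $\alpha'=\alpha+a_{z_1}(z_0-z_1)$. It has the same values of $\chi$ and $\langle\ ,\beta\rangle$ as $\alpha$. Since $a_{z_1}$ is divisible by a high power of $p$, the difference $\alpha'-\alpha$ is the divisor of a function on $D_1$ which equals $1$ away from $\Theta$. So we can carry out the construction with $\alpha'$ and $Z\setminus\{z_1\}$. We choose the new section to agree with $s_0$ on $D_1\setminus\Theta$, and to have the same linear term at each $z\neq z_0,z_1$.

After extending the constants, take a smooth rational member of each family. At $z\neq z_0,z_1$, both curves have an equation $y=c_zx^{a_z}+\cdots$ with the same $c_z$. As $V$ is tame, the local Galois representations are isomorphic, and the local root numbers agree. The remaining boundary places are split multiplicative, and each contributes $-1$. The first curve has two of them and the second has one. So the global root numbers are opposite.
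\end{proof}

We keep the notation of Construction \ref{constr} for the family chosen in this way.

\section{Monodromy}\label{sec:mon}

\subsection{Vanishing planes}
Let $C$ be the rational member given by Lemma \ref{lem:sign}. Put $H=H^1_c(\bar C,T)$ and $H_\QQ=H\otimes\QQ_\ell$. The module $H$ is free, and carries a symmetric pairing. By tameness it is the stalk of a lisse sheaf on $U$. Let $\Gamma\subset GL(H)$ be the geometric monodromy group.

A degeneration to a curve with one node in $Y^\circ$ gives a map from a stalk of $T$ to $H$. We call its image a \emph{vanishing plane}. Let $e,f$ be the images of a basis. By the Picard--Lefschetz formula \cite[XV]{SGA7}, inertia acts by the \emph{twists}
\[
h\longmapsto h+t\big((h,e)f-(h,f)e\big),\qquad t\in\ZZ_\ell .
\]
Let $\Lambda\subset H$ be the span of all vanishing planes.

\begin{lem}\label{lem:lef}
\begin{enumerate}
\item The twists generate $\Gamma$ topologically, and the vanishing planes are conjugate under $\Gamma$.
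\item Restriction identifies $H^0(\bar Y^\circ,E[\ell^k])$ with $H^0(\bar C,E[\ell^k])$. It identifies $H^1(\bar Y^\circ,E[\ell^k])$ with the annihilator of $\Lambda$ in $H^1(\bar C,E[\ell^k])$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $W$ separates jets and $p\neq2$, the singular members form an irreducible hypersurface in $\bA$, and a generic line is a Lefschetz pencil away from infinity. By Bertini's theorem this line has monodromy group $\Gamma$. As in \cite[XVIII]{SGA7}, it remains to check tameness at infinity.

The member at infinity is $D_1+C'$, where $C'$ is smooth, passes through $Z$ and is transversal to $D$. The base points outside $Z$ are simple. At $z\in Z$, blow up $a_z$ times along the common tangent of $D$ and the finite members. Along the $k$-th exceptional curve, the member at infinity vanishes to order $k+1$ and the others to order $k$. So these curves have multiplicity one in the fiber at infinity. One more blow-up removes the base point and produces a section.

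The fiber at infinity now has normal crossings and multiplicities prime to $p$. The rest of the boundary consists of disjoint sections. The family is thus log smooth, and our sheaf is tame. So the monodromy at infinity is tame by \cite{Nak98}.

(2) The assertion on $H^0$ is Bertini's theorem. The universal curve over $\bar\bA$ is an affine bundle over $\bar Y^\circ$, so it has the same cohomology. Restrict it to the open set $\bA'\subset\bar\bA$ of curves with at most one node. The complement has codimension at least two. Thus $H^1$ of the total space is unchanged, and $H^1$ and $H^2$ of $\bA'$ with constant coefficients vanish. The zeroth direct image of $E[\ell^k]$ on $\bA'$ is constant. The sections of the first direct image are the invariant classes orthogonal to $\Lambda$, and by (1) orthogonality implies invariance. The Leray spectral sequence gives the result.
\end{proof}

\subsection{The classes of sections}
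The torsor $\cX[\ell^\infty]$ is trivialized near the boundary of every $C_u$ by the sections $\sigma_z$. So it defines a class $\theta\in H^1_c(C_u,E[\ell^\infty])$, whose geometric image is invariant under $\pi_1(U)$. Consider the exact sequence
\[
0\to H_\QQ/H\to H^1_c(\bar C,E[\ell^\infty])\to H^2_c(\bar C,T).
\]
Let $\Sigma\subset H_\QQ$ be the preimage of $\theta$. It is stable under $\pi_1(U)$, and is either empty or a coset of $H$. Since $\theta$ is also defined on the nodal members, $(\Sigma,\Lambda)\subset\ZZ_\ell$. So $\Gamma$ acts trivially on $\Sigma/\Lambda$.

\begin{lem}\label{lem:fixed}
There is $s\in\Sigma$ with $\Phi s-s\in\Lambda$.
\end{lem}

\begin{proof}
Let $\kappa\in H^2_c(C,T)$ be the coboundary of $\theta$. Let $\gamma\in H^1(Y^\circ,E[\ell^\infty])$, and lift it to $\beta\in H^2(\cX,\mu)$ by Lemma \ref{lem:coh}(3). We claim that
\begin{equation}\label{eq:manin}
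\kappa\cup\gamma|_C=\pm\langle\alpha,\beta\rangle=0\quad\text{in }H^3_c(C,\mu)=\QQ_\ell/\ZZ_\ell .
\end{equation}
This is Manin's comparison of the Brauer--Manin and Cassels--Tate pairings; compare \cite[\S6.2]{Sko01}. Work on $C$ at a sufficiently high finite level $m$. The splittings of the triangle $\mu_m\to\tau_{\leq1}R\pi_*\mu_m\to E[m][-1]$ form a gerbe banded by $E[m]$, namely the gerbe of $m$-coverings of $\cX$. A section of $\cX$ gives a splitting by pullback, and this corresponds to the covering with a point above the section. Restricting coverings to $\cX[\ell^\infty]$ identifies the gerbe with that of $m$-th roots of this torsor. So the gerbe, with its trivializations by the $\sigma_z$, has class $\pm\kappa\bmod m$. Consequently the boundary map into $H^3_c(C,\mu_m)$ sends the local classes $\sigma_z^*\beta$ to $\pm\kappa\cup\gamma$. That map is the sum of the invariants, which is $\sum a_z\langle z,\beta\rangle$. This proves \eqref{eq:manin}.

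First take $\gamma$ in $H^1(\FF_q,H^0(\bar Y^\circ,E[\ell^\infty]))$. By Lemma \ref{lem:lef}(2) and duality, $\kappa$ vanishes in $H^2_c(\bar C,T)$. So $\Sigma$ contains an element $s$, and $\kappa$ is the class of $\pm(\Phi s-s)$ in $H/(\Phi-1)H$. By the same lemma, the characters of $H/(\Lambda+(\Phi-1)H)$ are the $\Phi$-invariant classes in $H^1(\bar Y^\circ,E[\ell^\infty])$. These come from $Y^\circ$, so they kill $\kappa$. Hence $\Phi s-s\in\Lambda+(\Phi-1)H$, and we adjust $s$ by an element of $H$.
\end{proof}

\subsection{Orbits}
The following local input is proved in Appendix \ref{app}.

\begin{lem}\label{lem:seed}
There are a unimodular alternating $\ZZ_\ell$-lattice $L$ of rank at least $32$, a subgroup $\Gamma_L\subset\Sp(L)$, and an isometric embedding $L\otimes T\subset\Lambda$ with the following properties.
\begin{enumerate}
\item Either $\Gamma_L=\Sp(L)$, or $\ell=2$ and $\Gamma_L$ is the stabilizer of a quadratic refinement $\fq$ of the pairing on $L/2$.
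\item $L\otimes T$ contains a vanishing plane $e\otimes T$. The group $\Gamma$ contains $\Gamma_L$, acting on the factor $L$ and trivially on $(L\otimes T)^\perp$.
\item For each $\sigma\in\pi_1(Y^\circ)$ there is an element of $\pi_1(U)$, with the same image in $\operatorname{Gal}(\bar\FF_q/\FF_q)$, which preserves $L\otimes T$ and acts on it as $h\otimes\sigma$. Here $h$ normalizes $\Gamma_L$.
\end{enumerate}
\end{lem}

Since $L\otimes T$ is unimodular, there are orthogonal decompositions
\[
\Lambda=(L\otimes T)\oplus\Lambda',\qquad\Sigma=(L\otimes T)\times\Sigma'.
\]
A basis of $T$ identifies $y\in L\otimes T$ with a pair of vectors of $L$. Call $y$ \emph{primitive} if they are independent modulo $\ell$. Let $\omega(y)\in\ZZ_\ell$ be their pairing, so that $(y,y)$ is $2\omega(y)$ up to a fixed unit. Define $\iota(y)=\omega(y)$ if $\Gamma_L=\Sp(L)$. In the other case, let $\iota(y)$ consist of $\omega(y)$ and the values of $\fq$ on the two vectors. Thus $\iota$ takes values in a compact group $I$, and it is additive on orthogonal decompositions of $L$.

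Primitive elements with the same $\iota$ are conjugate under $\Gamma_L$. This follows from Witt's theorem modulo $\ell$ and Hensel's lemma. For $s'\in\Sigma'$ we may therefore write $[\iota,s']$ for the $\Gamma$-orbit of $(y,s')$, where $y$ is any primitive element with invariant $\iota$. Define an equivalence relation on $\Sigma'$ by
\[
s'\approx s''\iff\text{there is $c\in I$ with }[\iota,s']=[\iota+c,s'']\text{ for all }\iota\in I.
\]

\begin{lem}\label{lem:orbit}
We have $s'\approx s'+\lambda$ for all $s'\in\Sigma'$ and $\lambda\in\Lambda'$.
\end{lem}

\begin{proof}
Let $N'\subset\Lambda'$ be the set of $\lambda$ for which this holds for all $s'$. It is a subgroup, and it is closed because $\Gamma$ and $I$ are compact. Put $N=(L\otimes T)\oplus N'$. It contains a vanishing plane. By Lemma \ref{lem:lef}(1), it is enough to show that $N$ is stable under every twist $\tau$.

Project the vanishing plane of $\tau$ to $L\otimes T$. The result involves at most four vectors of $L$. So we can write $L=L_1\perp L_2$, with $L_1$ of rank at most $8$, in such a way that $\tau$ fixes $L_2\otimes T$ pointwise. Then $\tau$ preserves $\Sigma_1=(L_1\otimes T)\times\Sigma'$. Denote the component orthogonal to $L\otimes T$ by a prime.

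Let $w\in\Sigma_1$. If $y_2\in L_2\otimes T$ is primitive, then $y_2+w$ and $\tau(y_2+w)=y_2+\tau w$ both have primitive first component. Their invariants differ by an element independent of $y_2$, and $\iota(y_2)$ takes every value. Therefore
\[
w'\approx(\tau w)'\qquad\text{for all }w\in\Sigma_1 .
\]

Now let $\nu\in N$. We may assume that $\nu$ is orthogonal to $L_2\otimes T$. Given $s'\in\Sigma'$, put $w=\tau^{-1}(0,s')$. Then
\[
s'\approx w'\approx(w+\nu)'\approx(\tau w+\tau\nu)'=s'+(\tau\nu)'.
\]
The middle step uses $\nu'\in N'$. Hence $\tau\nu\in N$.
\end{proof}

\begin{lem}\label{lem:g}
There are $s\in\Sigma$ with $(s,s)\neq0$ and $g\in\Phi\Gamma$ such that $gs=s$. Moreover, a neighborhood of $s$ in $\{w\in s+\Lambda:(w,w)=(s,s)\}$ is covered by finitely many $\Gamma$-orbits.
\end{lem}

\begin{proof}
Take $s'\in\Sigma'$ whose class modulo $\Lambda$ is fixed by $\Phi$ (Lemma \ref{lem:fixed}). Fix a value of $\omega(y)$ for which $(y,s')$ has non-zero norm. Let $O\subset I$ be the set of invariants with this value. It is a point if $\Gamma_L=\Sp(L)$, and a torsor under $T/2$ otherwise. Since $\Gamma$ preserves norms, Lemma \ref{lem:orbit} shows that the orbits $[\iota,s']$, $\iota\in O$, contain every element with primitive first component, this norm, and this class modulo $\Lambda$. This will give the last assertion.

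Consider an element as in Lemma \ref{lem:seed}(3). It sends $[\iota,s']$ to $[f(\iota),s']$, where $f$ is an affine transformation of $O$ with linear part $\sigma\bmod2$. We need one of these orbits to be fixed by $\Phi$. This is clear if $O$ is a point.

Otherwise $\ell=2$. By Hypothesis \ref{hyp}(4), the image of $\pi_1(Y^\circ)$ in $GL_2(\FF_2)$ contains an element of order $3$. The image of $\pi_1(\bar Y^\circ)$ is normal in it, so it is trivial or contains such an element. In the first case the linear part attached to $\Phi$ has order $3$, and $f$ has a fixed point. In the second case an element of $\Gamma$ induces a $3$-cycle on $O$. So three of the four points of $O$ give the same orbit. Any permutation of $O$ sends one of these three points to one of the three. Hence $\Phi$ fixes this orbit.
\end{proof}

\subsection{A simple eigenvalue}
Let $R$ be the radical of $H_\QQ$, and put $H_0=H_\QQ/R$. This is the pure cohomology group of weight zero which computes the $L$-function of $E$ over $C$. It is a semisimple $\Gamma$-module by \cite[3.4.1]{Del80}. Therefore
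\[
H_0=\Lambda_0\perp H_0^\Gamma,
\]
where $\Lambda_0$ is spanned by the image of $\Lambda$.

The group $\Gamma$ acts trivially on $R$, and $\Phi$ has no eigenvalue $1$ there since the weights are negative. By Lemma \ref{lem:lef}(2), $H_0^\Gamma$ is contained in $H^1(\bar Y^\circ,V)$. So $\Phi$ has no eigenvalue $1$ on it either. In particular, the image $\bar s$ of the vector in Lemma \ref{lem:g} lies in $\Lambda_0$.

\begin{lem}\label{lem:open}
The image of $\Gamma$ in $\SO(\Lambda_0)$ is open.
\end{lem}

\begin{proof}
Let $\mathbf G$ be its Zariski closure. It is connected, being generated by twists. A non-zero submodule of $\Lambda_0\otimes\bar\QQ_\ell$ is not orthogonal to all vanishing planes. Applying a twist, we see that it meets one of them, and hence meets $e\otimes T$. For $\sigma\in\pi_1(\bar Y^\circ)$, the element $h$ of Lemma \ref{lem:seed}(3) is symplectic, so lies in $\Gamma_L$, and we may take $h=1$. Since $j(E)$ is not constant, $\pi_1(\bar Y^\circ)$ acts absolutely irreducibly on $V$, by Igusa's theorem. So our submodule contains $e\otimes T$, and thus everything. Hence $\mathbf G$ acts absolutely irreducibly.

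By Lemma \ref{lem:g}, $\mathbf G$ has a dense orbit on a smooth affine quadric. Extend scalars to $\mathbb C$. A maximal compact subgroup then has an open orbit on the corresponding real sphere, so it is transitive on it. By the classification of Montgomery--Samelson and Borel \cite[7.13]{Bes87}, a connected compact group which is transitive on the unit sphere of an absolutely irreducible representation of dimension greater than $16$ is the special orthogonal group or $\Sp(k)\cdot\Sp(1)$. In the latter case every twist would lie in the first factor, because $\tau-1$ has rank at most two. This is impossible, so $\mathbf G=\SO(\Lambda_0)$. Finally, the $\ell$-adic Lie algebra of the image of $\Gamma$ is a non-zero ideal in the simple Lie algebra of $\mathbf G$.
\end{proof}

\begin{prop}\label{prop:frob}
There is a closed point $u\in U$, of degree prime to $\ell$, whose Frobenius has $1$ as a simple eigenvalue on $H_\QQ$ and on $H_0$, and fixes an element of $\Sigma$.
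\end{prop}

\begin{proof}
For an orthogonal transformation $g$, the number $\det(-g)$ is $-1$ raised to the multiplicity of the eigenvalue $1$. Take $g$ and $s$ from Lemma \ref{lem:g}. Twists have determinant one, so $\det(-g\mid H_0)=\det(-\Phi\mid H_0)$. This is the root number, which is $-1$ by Lemma \ref{lem:sign}.

It follows that $-g$ has determinant $1$ on the orthogonal complement $\bar s^\perp$ in $\Lambda_0$. The coset $g\SO(\bar s^\perp)$ therefore contains $-1$, and its general element has no eigenvalue $1$. By Lemma \ref{lem:open}, there are $\gamma\in\Gamma$ arbitrarily close to the identity such that $g_1=g\gamma$ fixes $\bar s$ and has $1$ as a simple eigenvalue on $H_\QQ$. Then $g_1s-s\in R$, and $g_1$ fixes
\[
s-(\Phi-1)|_R^{-1}(g_1s-s).
\]
This vector lies in $\Sigma$ once $\gamma$ is close enough to the identity.

Lift $g_1$ to an element of degree one in $\pi_1(U)$. Every nearby element $g'$ has $\det(-g'\mid H_0)=-1$, so it has the eigenvalue $1$ on $H_0$. By continuity this eigenvalue is simple on $H_\QQ$, and has an eigenvector in the open set $\Sigma$. Having degree $1$ modulo $\ell$ is also an open condition. The Chebotarev theorem finishes the proof.
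\end{proof}

\section{Hasse principle for fibrations over a curve}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:key}, and hence of Theorem \ref{thm:open}]
Take $u$ as in Proposition \ref{prop:frob}, with fixed vector $s\in\Sigma$. Let $K'$ be the function field of $C_u$, a finite extension of $K$. The $L$-function of $E$ over $K'$ has a simple zero at the central point. By Theorem \ref{thm:BSD} there is a point $Q\in E(K')$ of infinite order.

Replace $Q$ by a multiple, so that $Q\in E(K'_w)'$ for each place $w$ over $Z$, in the notation of \eqref{eq:split}. The $E[\ell^k]$-torsor of $\ell^k$-th roots of $Q$ is then trivialized at $w$ by its unique point $Q_w\in E(K'_w)'$. These framed torsors define a class $[Q]\in H^1_c(C_u,T)$. Its image in $H_\QQ$ is non-zero and fixed by Frobenius. Hence $s=\lambda[Q]$ with $\lambda\in\QQ_\ell$. Replacing $Q$ by an integral multiple once more, we get $s\equiv\ell^{-k}[Q]$ modulo $H$ for some $k$.

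Since $H^0_c$ vanishes, the group $H^1_c(C_u,E[\ell^\infty])$ injects into its geometric version. So $\theta$ is the class induced by the framed torsor of $\ell^k$-th roots of $Q$. This torsor is a subscheme of $E$. Extending the structure group to $E$, we obtain an isomorphism of $E$-torsors $E\cong\cX$ over $C_u$ which sends each $Q_w$ to the framing at $w$.

Let $x\in X^\circ(K')$ be the image of the origin. At each $w$ it differs from the framing by an $\ell$-divisible point. Every place of $K'$ over $S$ lies over $Z$. The reciprocity law for $x$ therefore reads
\[
0=\sum_{v\in S}\sum_{w\mid v}\beta_v(x_{K'_w})=\deg(u)\sum_{z\in Z}a_z\chi(z)=\deg(u)\,\chi(\xi).
\]
As $\deg(u)$ is prime to $\ell$, we get $\chi(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $P^\circ$ be a dense affine open set over which the fibration is smooth. By Lemma \ref{lem:dual} and Theorem \ref{thm:open}, we only need to check Hypothesis \ref{hyp}(3). The group $H^0$ vanishes because $E_{\bar K(P)}$ is not constant. The group $H^1(P^\circ_{\bar K},V)$ is the subspace of $H^2(X^\circ_{\bar K},\QQ_\ell(1))$ consisting of classes of degree zero on the fibers. The Tate conjecture for divisors holds for a smooth variety if and only if it holds for a dense open subset \cite[Theorem 5.2]{Tat94}. So the invariants of this subspace are spanned by divisors of degree zero on the fibers. Since $E(K(P))$ is finite, a multiple of such a divisor is equivalent to a sum of fibers, and has class zero.
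\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K3}]
The base has genus zero. The Jacobian fibration is geometrically a K3 or a rational surface, so it is not constant. The Tate conjecture holds for Enriques surfaces because their second cohomology is algebraic, and for K3 surfaces by \cite{MP15}. Suppose there is no Brauer--Manin obstruction to a zero-cycle of degree one. The local cycle classes determine the degree modulo $m$. So Theorem \ref{thm:curve} gives a zero-cycle of degree prime to $\ell$, for each $\ell\neq p$. Finally $c_2(X)$ has degree $24$ or $12$, which is prime to $p$.
\end{proof}

\section{Hasse principle for fibrations over projective space}\label{sec:Pn}

Let $X$ be as in Theorem \ref{thm:Pn}, and let $X'$ be the smooth locus of $\pi$. Choose a general point $t_0\in\PP^n(K)$. Its fiber $X_0$ is a smooth projective curve contained in $X'$, whose $j$-invariant is not in $\FF_q$.

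\subsection{Restriction to rational curves}
Let $e\geq3$ be prime to $\ell$. Let $\mathbf W$ be the affine space of polynomial vectors $r(t)=(r_0,\dots,r_n)$ of degree $e$ whose leading coefficient is a fixed lift of $t_0$. Those without base points form an open set $\mathbf W'$, whose complement has codimension $n\geq2$. They define maps $r:\PP^1\to\PP^n$ with $r(\infty)=t_0$. Put
\[
\cS=\{(r,t,x)\in\mathbf W'\times\PP^1\times X':r(t)=\pi(x)\}.
\]
The morphism $\cS\to\mathbf W'$ is smooth, with geometrically connected fibers $\cS_r$. Over $\bar K$, a point of $X_0$ gives a section.

\begin{lem}\label{lem:H1}
We have $H^1(X'_{\bar K},\ZZ/\ell)=0$. Let $r$ be a geometric point of $\mathbf W'$ of codimension at most one. Then $r^*E$ has no point of order $\ell$, and $H^1(\cS_r,\ZZ/\ell)=0$.
\end{lem}

\begin{proof}
Let $l(t)$ parametrize a general line over $\bar K$. By Bertini's theorem, $l^*E$ has no point of order $\ell$. The projective closure of $\mathbf W$ contains the linear space of vectors $g(t)l(t)$ with $\deg g\leq e-2$, which has positive dimension. It meets the closure of $r$. A point of order $\ell$ on $r^*E$ would therefore specialize to one on $l^*E$.

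Consequently a $\ZZ/\ell$-cover of $\cS_r$ comes from the function field of $\PP^1$. It is unramified at every point of the image of the smooth map $\cS_r\to\PP^1$. The complement of $\pi(X')$ has codimension at least two, so at most one point is missing from this image. The cover is therefore trivial. The same argument applies to $X'_{\bar K}\to\PP^n$.
\end{proof}

\begin{lem}\label{lem:hilb}
For $r$ in a Hilbert subset of $\mathbf W'(K)$, the map $\Br(X')\{\ell\}\to\Br(\cS_r)\{\ell\}$ is surjective, and every reciprocity datum on $\cS_r$ is global.
\end{lem}

\begin{proof}
We first work over $\bar K$, with coefficients $\mu_m$, where $m$ is a power of $\ell$. Let $\bar\eta$ be a geometric generic point of $\mathbf W$. We claim that the maps
\begin{equation}\label{eq:lef}
H^2(X')\longrightarrow H^2(\cS)\longrightarrow H^2(\cS_{\bar\eta})^{\operatorname{Gal}(\bar\eta/\bar K(\mathbf W))}
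\end{equation}
are bijective.

Let $\hat X\to X'$ be the $\mathbb G_m$-torsor pulled back from the punctured affine cone over $\PP^n$. Up to a subset of codimension two, $\cS\setminus\{t=\infty\}$ is an affine bundle over $\hat X$. So these varieties have the same $H^1$ and $H^2$. Both $X'$ and $\cS$ have trivial $H^1$, by Lemma \ref{lem:H1}. By the Gysin sequences, $H^2(X')\to H^2(\hat X)$ is surjective with kernel generated by $\pi^*\OO(1)$, and the kernel of $H^2(\cS)\to H^2(\hat X)$ is generated by $\{t=\infty\}$. Both kernels have order $m/|H^1(\hat X)|$. The first generator maps to $e$ times the second. So the first map in \eqref{eq:lef} is bijective.

By Lemma \ref{lem:H1} and the Hochschild--Serre spectral sequence, an invariant class on $\cS_{\bar\eta}$ lifts uniquely to a class on the generic fiber which vanishes on the section. By the same lemma, its residue along the preimage of a divisor of $\mathbf W'$ comes from that divisor. It is zero because it vanishes on the section. So the class extends to $\cS$ by purity. The extension is unique, since $H^2(\mathbf W')=0$ and the vertical divisors of $\cS$ are principal. This proves the claim.

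The monodromy of $\cS\to\mathbf W'$ on $H^2(\cS_{\bar\eta},\mu)$ is a compact $\ell$-adic Lie group. For $r$ in a Hilbert set, the Galois group of $K$ has the same image \cite[\S10.6]{Ser97}. Then $H^2(X'_{\bar K})$ and $H^2(\cS_{r,\bar K})$ have the same Galois invariants, with coefficients $\mu$ or $\QQ_\ell(1)$. Both varieties have trivial geometric $H^1$, and $H^3(K,\mu)=0$. So $H^2(X',\mu)\to H^2(\cS_r,\mu)$ is surjective, and the same holds for the Brauer groups.

Moreover, the invariants of $H^2(\cS_{r,\bar K},\QQ_\ell(1))$ are spanned by divisors coming from $X'$. Those of degree zero on the fibers are rationally vertical, since $E(K(\PP^n))$ is finite. As in the proof of Theorem \ref{thm:curve}, an open part of $\cS_r\to\PP^1$ satisfies Hypothesis \ref{hyp}(3). The other conditions follow from the choice of $t_0$ and Lemma \ref{lem:H1}. Now apply Theorem \ref{thm:open} and Lemma \ref{lem:dual}(2).
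\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:Pn}]
Let $(\beta_v)$ be a reciprocity datum on $X'$. By Lemma \ref{lem:dual}, it is enough to show that it is global. Let $\mathcal B$ be the set of classes in $\Br(X')\{\ell\}$ which agree with $(\beta_v)$ at all local points of $X_0$.

We first show that $\mathcal B$ is finite. By the Tate conjecture for $X'$ and Lemma \ref{lem:H1}, the group $\Br(X')\{\ell\}$ is finite modulo $\Br(K)\{\ell\}$. A constant class which vanishes at all local points of $X_0$ is killed by the degree of any closed point of $X_0$. It is also trivial at the places where $X_0$ has good reduction. There are only finitely many such classes.

Now let $x_1,\dots,x_k$ be local points of $X'$, with $x_i\in X'(F_i)$ lying over $v_i$. Write $F_i=K_{v_i}(t_i)$, where the $t_i$ over the same place have distinct minimal polynomials. For $e$ large, interpolation gives elements of $\mathbf W(K_{v_i})$ sending each $t_i$ to $\pi(x_i)$. Hilbert subsets of affine space satisfy weak approximation. So we can choose $r\in\mathbf W'(K)$ as in Lemma \ref{lem:hilb}, close to all these elements. Since $\pi$ is smooth on $X'$, there are points $x_i'\in\cS_r(F_i)$ whose images are as close to the $x_i$ as we wish. We may assume that $\beta_{v_i}$ and each member of $\mathcal B$ take the same value at $x'_i$ as at $x_i$.

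By Lemma \ref{lem:hilb}, some $\beta\in\Br(X')\{\ell\}$ agrees with $(\beta_v)$ at all local points of $\cS_r$. Since $\cS_r$ contains $X_0$, this class lies in $\mathcal B$. Hence $\beta(x_i)=\beta_{v_i}(x_i)$ for all $i$.

Thus, for any finite set of local points, some member of the finite set $\mathcal B$ takes the required values. One member must then take them at all local points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We have $\dim X\geq3$. By the Lefschetz theorem, $X_{\bar K}$ has the same cohomology with coefficients $\mu_m$ in degrees at most two as the product of projective spaces. For the double cover, this follows from Artin vanishing on the complement of the branch divisor. Hence $X$ satisfies the Tate conjecture for divisors, and $\Br(X)\{\ell\}$ comes from $\Br(K)$.

The discriminant of the fibration is a non-zero form of positive degree. So nodal fibers occur, and $j(E)$ is not constant. Over a general line, the Jacobian is an elliptic surface with at least one singular fiber and with all fibers irreducible. By the height formula it has no non-zero torsion section. So $E(\bar K(\PP^n))$ has no torsion. Its rank is zero, because $X_{\bar K}$ has Picard number two. Thus Theorem \ref{thm:Pn} applies for every $\ell\neq p$.

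A family of local zero-cycles of degree one is orthogonal to $\Br(K)$. If such a family exists, we get a zero-cycle on $X$ of odd degree and one of degree prime to $3$. A smooth fiber over a rational point of $\PP^n$ has a zero-cycle of degree $2$, $3$ or $4$. Combining these gives a zero-cycle of degree one.
\end{proof}

\appendix

\section{Monodromy of a plane curve singularity}\label{app}

Here we prove Lemma \ref{lem:seed}. Put $k=3p+2$, so that $k$ is prime to $3p$ and $k-1$ is prime to $p$.

Over $\mathbb C$, the singularity $x^3+y^k=0$ has one branch. Its Milnor lattice is therefore unimodular, of rank $2(k-1)\geq32$. The vanishing cycles span this lattice, and there is a quadratic refinement modulo $2$ which equals $1$ on all of them. Since the singularity deforms to $E_6$, its monodromy group is the full stabilizer of this refinement in the integral symplectic group \cite{Waj80,Jan83}. The $\ell$-adic closure is the whole symplectic group for odd $\ell$, and the stabilizer of the refinement for $\ell=2$.

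To pass to characteristic $p$, consider the curves
\begin{equation}\label{eq:fam}
x^3+ax+y^k+by=c .
\end{equation}
For general $a,b\in\bar\FF_p$, the left side has $2(k-1)$ non-degenerate critical points with distinct critical values. The monodromy at $c=\infty$ is tame, since the family acquires good reduction after adjoining $c^{1/3k}$. Lift $a,b$ to the Witt vectors. By the specialization theorem for tame fundamental groups, the family over the $c$-line has the same $\ell$-adic lattice, vanishing cycles and monodromy as in characteristic zero. The family \eqref{eq:fam} is weighted homogeneous with positive weights. So the same holds over the strict henselization of its base at the origin.

Let $L$ be the $\ell$-adic Milnor lattice in characteristic $p$. Let $\Gamma_L$ be the closed group generated by the transvections in all vanishing cycles of the versal deformation. It contains the group just described. The orthogonal group of a quadratic refinement is a maximal subgroup of the symplectic group over $\FF_2$. So $\Gamma_L$ satisfies (1).

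Now let $\Omega=\FF_q(Y)$, and let $y_*$ be the tautological $\Omega$-point of $Y^\circ$. Since $W$ separates jets of high order, there is $u_*\in\bA(\Omega)$ whose curve has the singularity $x^3+y^k$ at $y_*$, and our family is versal for this singularity. The sheaf $T$ is constant on the Milnor fiber. So the compactly supported cohomology of the Milnor fiber gives a map $L\otimes T\to H$ which respects the pairings. It is injective because $L\otimes T$ is unimodular.

For each vanishing cycle $e\in L$, the submodule $e\otimes T$ is a vanishing plane. Its twists act on $L$ as the transvections in $e$, and act trivially on $(L\otimes T)^\perp$. This gives (2), and also the inclusion $L\otimes T\subset\Lambda$.

Finally, the map $L\otimes T\to H$ is equivariant for the absolute Galois group of the fraction field of the henselization of $\bA_\Omega$ at $u_*$. This group maps to $\pi_1(U)$. It surjects onto the absolute Galois group of $\Omega$, and hence onto $\pi_1(Y^\circ)$, through which it acts on $T$. On $L$ it permutes the vanishing cycles up to units, so it normalizes $\Gamma_L$. This gives (3). \qed

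\begin{thebibliography}{CTSD12}
\bibitem[Bes87]{Bes87} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem[CT99]{CT99} J.-L. Colliot-Th\'el\`ene, Conjectures de type local-global sur l'image des groupes de Chow dans la cohomologie \'etale, Proc. Sympos. Pure Math. 67 (1999), 1--12.
\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and F. Scavia, Sur la conjecture de Tate enti\`ere pour le produit d'une courbe et d'une surface $CH_0$-triviale sur un corps fini, arXiv:2001.10515.
\bibitem[CS26]{CS26} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, Hasse principles from BSD for small Selmer corank, arXiv:2612.02859.
\bibitem[CSS98]{CSS98} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov and P. Swinnerton-Dyer, Hasse principle for pencils of curves of genus one whose Jacobians have rational 2-division points, Invent. Math. 134 (1998).
\bibitem[CTSD12]{CTSD12} J.-L. Colliot-Th\'el\`ene and P. Swinnerton-Dyer, Zero-cycles and rational points on some surfaces over a global function field, Acta Arith. 155 (2012).
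\bibitem[CTSz]{CTSz} J.-L. Colliot-Th\'el\`ene and T. Szamuely, Autour de la conjecture de Tate \`a coefficients $\ZZ_\ell$ pour les vari\'et\'es sur les corps finis, arXiv:0902.1666.
\bibitem[Del80]{Del80} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem[SGA7]{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, 1973.
\bibitem[Ebe84]{Ebe84} W. Ebeling, An arithmetic characterisation of the symmetric monodromy groups of singularities, Invent. Math. 77 (1984).
\bibitem[Gro68]{Gro68} A. Grothendieck, Le groupe de Brauer III, in \emph{Dix expos\'es sur la cohomologie des sch\'emas}, 1968.
\bibitem[Har94]{Har94} D. Harari, M\'ethode des fibrations et obstruction de Manin, Duke Math. J. 75 (1994).
\bibitem[Jan83]{Jan83} W. Janssen, Skew-symmetric vanishing lattices and their monodromy groups, Math. Ann. 266 (1983), 115--133; II, 272 (1985), 17--22.
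\bibitem[MP15]{MP15} K. Madapusi Pera, The Tate conjecture for K3 surfaces in odd characteristic, Invent. Math. 201 (2015).
\bibitem[Nak98]{Nak98} C. Nakayama, Nearby cycles for log smooth families, Compositio Math. 112 (1998).
\bibitem[PS16]{PS16} R. Parimala and V. Suresh, Degree 3 cohomology of function fields of surfaces, Int. Math. Res. Not. (2016).
\bibitem[Qiu]{Qiu} C. Qiu, The Gross--Zagier--Zhang formula over function fields, Math. Ann. 384 (2022); arXiv:1903.02092.
\bibitem[Sai89]{Sai89} S. Saito, Some observations on motivic cohomology of arithmetic schemes, Invent. Math. 98 (1989).
\bibitem[Sal88]{Sal88} P. Salberger, Zero-cycles on rational surfaces over number fields, Invent. Math. 91 (1988).
\bibitem[SS26]{SS26} F. Scavia and F. Suzuki, Vanishing of degree 3 unramified cohomology over finite fields, arXiv:2609.36188.
\bibitem[Sch98]{Sch98} C. Schoen, An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields, Math. Ann. 311 (1998).
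\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.
\bibitem[Sko01]{Sko01} A. N. Skorobogatov, \emph{Torsors and rational points}, Cambridge Univ. Press, 2001.
\bibitem[Tat94]{Tat94} J. Tate, Conjectures on algebraic cycles in $\ell$-adic cohomology, Proc. Sympos. Pure Math. 55 (1994).
\bibitem[Tia17]{Tia17} Z. Tian, Hasse principle for three classes of varieties over global function fields, Duke Math. J. 166 (2017).
\bibitem[Tia22]{Tia22} Z. Tian, Local-global principle and integral Tate conjecture for certain varieties, arXiv:2211.15915.
\bibitem[TX26]{TX26} Z. Tian and Z. Xu, Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties, arXiv:2612.03876.
\bibitem[Ulm05]{Ulm05} D. Ulmer, Geometric non-vanishing, Invent. Math. 159 (2005).
\bibitem[Waj80]{Waj80} B. Wajnryb, On the monodromy group of plane curve singularities, Math. Ann. 246 (1980), 141--154.
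\bibitem[Wit07]{Wit07} O. Wittenberg, \emph{Intersections de deux quadriques et pinceaux de courbes de genre 1}, Lecture Notes in Math. 1901, 2007.
\end{thebibliography}

\end{document}
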